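\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\e}{\varepsilon}

\title{Hamming cubes in low-dimensional normed spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of a theorem of Eskenazis (2023), according to which every
embedding of the Hamming cube $\{-1,1\}^n$ into a $d$-dimensional normed space $X$ has
distortion at least a universal constant times $n/(\T_p(X)\min\{n,d\}^{1/p})$. Here
$p\in[1,2]$ and $\T_p(X)$ denotes the Rademacher type $p$ constant. The original proof
uses the Borsuk--Ulam theorem and a heat flow on the biased cube. Ours consists of a
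short induction, condensed from an argument of Areshidze (2026), and a comparison of
volumes. It yields the stronger estimate
$$\cc_X\big(\{-1,1\}^n\big)\geq \frac{n^{1-1/p}\,e^{n/(8d)}}{36\,\T_p(X)},$$
which is optimal for $X=\ell_p^d$ apart from the values of the two numerical constants.
\end{abstract}

\maketitle

\section{Introduction}

For two vertices $x=(x(1),\ldots,x(n))$ and $y=(y(1),\ldots,y(n))$ of the cube
$\{-1,1\}^n$, write
\begin{equation*}
\rho(x,y)=\#\{i:\ x(i)\neq y(i)\}
\end{equation*}
for their Hamming distance. This note shows by elementary means how much $\rho$ must be
distorted when the cube is placed in a normed space of given dimension and type. All
normed spaces below are real and nonzero.

\subsection{Distortion, type and dimension}

Given a normed space $(X,\|\cdot\|)$, the distortion $\cc_X(\{-1,1\}^n)$ is the infimum
of those $D\geq1$ for which some $f:\{-1,1\}^n\to X$ obeys
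\begin{equation}\label{eq:bilip}
\forall\ x,y\in\{-1,1\}^n,\qquad \rho(x,y)\leq\|f(x)-f(y)\|\leq D\rho(x,y).
\end{equation}
Let $\E$ denote the average over $x\in\{-1,1\}^n$. For $p\in[1,2]$, the Rademacher type
$p$ constant $\T_p(X)$ is the smallest $T$ such that, for all $n$ and all
$v_1,\ldots,v_n\in X$,
\begin{equation}\label{eq:type}
\E\Big\|\sum_{i=1}^n x(i)v_i\Big\|^p\leq T^p\sum_{i=1}^n\|v_i\|^p.
\end{equation}

Lower bounds on the distortion of the cube go back to Enflo \cite{Enf69}, who obtained
$n^{1-1/p}$ for $X=L_p$. Ivanisvili, van Handel and Volberg \cite{IVV20} showed that
\eqref{eq:type} implies a Poincar\'e inequality for arbitrary $X$-valued functions on the
cube, and hence that $\cc_X(\{-1,1\}^n)\gtrsim n^{1-1/p}/\T_p(X)$. Recently, Areshidze
\cite{Are26} found a simpler proof of that Poincar\'e inequality, in which the
coordinates are revealed in a random order.

These results do not take the dimension $d$ of $X$ into account. Using the Borsuk--Ulam
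theorem, Oleszkiewicz \cite{Ole96} improved $n^{1-1/p}$ to $n/\min\{n,d\}^{1/p}$, with the
$p$-uniform smoothness constant of $X$ in the role of $\T_p(X)$. Eskenazis
\cite[Theorem~1]{Esk23} (see also \cite{Esk24}) then obtained this improvement for the
type constant itself:
\begin{equation}\label{eq:esk}
\cc_X\big(\{-1,1\}^n\big)\gtrsim\sup_{p\in[1,2]}\frac{n}{\T_p(X)\min\{n,d\}^{1/p}}.
\end{equation}
Our aim is a short self-contained proof of \eqref{eq:esk}. The argument gives a stronger
statement at no extra cost.

\begin{theorem}\label{thm:main}
Let $X$ be a normed space of finite dimension $d$. For all $n\geq1$ and $p\in[1,2]$,
\begin{equation}\label{eq:main}
\cc_X\big(\{-1,1\}^n\big)\ \geq\ \frac{n^{1-1/p}\,e^{n/(8d)}}{36\,\T_p(X)}
\ \geq\ \frac{n}{108\,\T_p(X)\min\{n,d\}^{1/p}}.
\end{equation}
In particular, \eqref{eq:esk} holds.
\end{theorem}

Thus for $d<n$, the factor $(n/d)^{1/p}$ that \eqref{eq:esk} gains over the bound of
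\cite{IVV20} can be replaced by an exponential in $n/d$. Since $\T_p(\ell_p^d)=1$, the
following example shows that this is the right kind of growth.

\begin{proposition}\label{prop:upper}
For all $n,d\geq1$ and $p\in[1,2]$, we have
$\cc_{\ell_p^d}(\{-1,1\}^n)\leq n^{1-1/p}\,4^{n/d}$.
\end{proposition}

\subsubsection*{About the proof}

The proof of \eqref{eq:esk} in \cite{Esk23}, which is the only one we know of, runs as
follows for $d<n$. One extends $f$ multilinearly to $[-1,1]^n$, takes a continuous odd map
from the sphere $\mathbb{S}^d$ to the $d$-skeleton of this solid cube, and applies the
Borsuk--Ulam theorem. This produces two opposite faces on which $f$ has equal means with
respect to certain biased measures. One then needs a Poincar\'e inequality for biased
measures, which is derived from an identity for the associated Markov semigroup. Another
semigroup proof of that inequality was given by Gordin \cite{Gor24}.

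We use none of these steps. Instead, we bound the single quantity $\E\|f-\E f\|$ from both
sides, working only with the uniform measure on the whole cube. For $f$ as in
\eqref{eq:bilip}, we show that
\begin{equation}\label{eq:two-sides}
\frac{n}{36}\,e^{n/(8d)}\ \leq\ \E\|f-\E f\|\ \leq\ \T_p(X)\,D\,n^{1/p}.
\end{equation}

The upper bound is not new: up to a constant factor it is due to \cite{IVV20}, and the
idea of the proof below belongs to Areshidze \cite{Are26}. We recast his argument, for
Lipschitz maps, as an induction on $n$. Iterating the identity \eqref{eq:identity} would
reproduce his average of martingale decompositions over all orderings of the coordinates,
but the induction needs no permutations, martingales or Walsh expansions.

The lower bound comes from a volume comparison, a classical device in embedding theory
(see \cite[Chapter~15]{Mat02} and \cite{Nao18} for background). The main observation of
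this note is that such a comparison, made at scale $n$ for the half of the cube whose
image is nearest to $\E f$, replaces both the topology and the biased measures.

\section{Preliminaries}

We record the two standard facts used in the lower bound.

\subsection{Probability}

Hamming balls of radius $n/4$ are exponentially small:
\begin{equation}\label{eq:hamming}
\forall\ y\in\{-1,1\}^n,\qquad \#\big\{x:\ \rho(x,y)\leq n/4\big\}\leq 2^ne^{-n/8}.
\end{equation}
This is the usual Chernoff bound. Indeed, $\rho(x,y)\leq n/4$ means that
$\langle x,y\rangle\geq n/2$, and the proportion of such $x$ is at most
$e^{-n/4}\,\E e^{\langle x,y\rangle/2}=e^{-n/4}\cosh(1/2)^n\leq e^{-n/8}$, because
$\cosh t\leq e^{t^2/2}$.

\subsection{Volume}

Suppose that $N$ balls of radius $r$ in a $d$-dimensional normed space lie inside a ball
of radius $s$, and that no point belongs to more than $M$ of them. Integrating the sum of
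their indicator functions with respect to Lebesgue measure gives
\begin{equation}\label{eq:volume}
Nr^d\leq Ms^d.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

Each side of \eqref{eq:two-sides} uses one side of \eqref{eq:bilip}. We begin with the
upper bound.

\begin{lemma}\label{lem:upper}
Let $p\in[1,2]$ and let $X$ be a normed space with $T=\T_p(X)<\infty$. If
$f:\{-1,1\}^n\to X$ satisfies $\|f(x)-f(y)\|\leq D\rho(x,y)$ for all $x,y$, then
$\E\|f-\E f\|\leq TDn^{1/p}$.
\end{lemma}

\begin{proof}
We induct on $n$, the case $n=0$ of a single point being trivial. Let $n\geq1$ and
translate $f$ so that $\E f=0$. If $v_i$ is the mean of $f$ on the facet $\{x(i)=1\}$,
then its mean on the facet $\{x(i)=-1\}$ is $-v_i$. The difference $2v_i$ is an average
of increments of $f$ along edges, so $\|v_i\|\leq D/2$. Each facet is a cube of dimension
$n-1$, and the inductive hypothesis on these two facets gives
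\begin{equation*}
\E\|f(x)-x(i)v_i\|\leq TD(n-1)^{1/p}.
\end{equation*}
Now write
\begin{equation}\label{eq:identity}
f(x)=\frac1n\sum_{i=1}^n\big(f(x)-x(i)v_i\big)+\frac1n\sum_{i=1}^nx(i)v_i.
\end{equation}
By \eqref{eq:type} and Jensen's inequality,
$\E\|\sum_i x(i)v_i\|\leq \frac12TDn^{1/p}$. Therefore
\begin{equation*}
\E\|f\|\leq TDn^{1/p}\Big(\Big(1-\frac1n\Big)^{1/p}+\frac1{2n}\Big)\leq TDn^{1/p},
\end{equation*}
since $(1-\frac1n)^{1/p}\leq(1-\frac1n)^{1/2}\leq1-\frac1{2n}$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $X$ be a $d$-dimensional normed space and $n\geq1$. If $f:\{-1,1\}^n\to X$ satisfies
$\|f(x)-f(y)\|\geq\rho(x,y)$ for all $x,y$, then
$\E\|f-\E f\|\geq\frac{n}{36}e^{n/(8d)}$.
\end{lemma}

\begin{proof}
Assume again that $\E f=0$ and put $R=\E\|f\|$. Then $n\leq\E\|f(x)-f(-x)\|\leq2R$. By
Markov's inequality, at least $2^{n-1}$ vertices $x$ satisfy $\|f(x)\|\leq2R$. For each
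of them, take the ball of radius $n/8$ centered at $f(x)$. As $n/8\leq R/4$, all these
balls lie in the ball of radius $9R/4$ centered at the origin.

If the balls around $f(x)$ and $f(y)$ meet, then $\rho(x,y)\leq\|f(x)-f(y)\|\leq n/4$.
So by \eqref{eq:hamming}, no point of $X$ belongs to more than $2^ne^{-n/8}$ of the
balls, and \eqref{eq:volume} gives
\begin{equation*}
2^{n-1}\Big(\frac n8\Big)^d\leq 2^ne^{-n/8}\Big(\frac{9R}{4}\Big)^d.
\end{equation*}
Taking $d$-th roots, we get
$R\geq\frac{n}{18}\,2^{-1/d}e^{n/(8d)}\geq\frac n{36}e^{n/(8d)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $f$ satisfies \eqref{eq:bilip}, the two lemmas give \eqref{eq:two-sides}. Solving for
$D$ proves the first inequality in \eqref{eq:main}. For the second, use $e^t\geq et$ and
$e/8>1/3$ to get
\begin{equation*}
e^{n/(8d)}\geq\frac13\max\Big\{1,\frac nd\Big\}
\geq\frac13\max\Big\{1,\frac nd\Big\}^{1/p}
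=\frac{n^{1/p}}{3\min\{n,d\}^{1/p}}.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Proposition \ref{prop:upper}}\label{sec:example}

The embedding groups the coordinates into blocks and reads each block as a binary number.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Put $m=\lceil n/d\rceil$ and split $\{1,\ldots,n\}$ into $k\leq\min\{n,d\}$ nonempty
blocks of size at most $m$. For a block $I=\{i_1,\ldots,i_\ell\}$, set
$f_I(x)=\sum_{j=1}^{\ell}2^{j-2}x(i_j)$. If $x$ and $y$ differ in exactly $h$ coordinates
of $I$, then $f_I(x)-f_I(y)$ is a signed sum of $h$ distinct numbers from
$\{1,2,4,\ldots,2^{m-1}\}$. It is thus a nonzero integer when $h\geq1$, and in all cases
\begin{equation*}
\frac hm\leq|f_I(x)-f_I(y)|\leq2^{m-1}h.
\end{equation*}
Let $f=(f_I)_I$, a map into $\ell_p^k\subseteq\ell_p^d$. Summing over the blocks and
using that $n^{1/p-1}\|u\|_1\leq\|u\|_p\leq\|u\|_1$ for $u\in\mathbb{R}^k$, we obtain
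\begin{equation*}
\frac{\rho(x,y)}{m\,n^{1-1/p}}\leq\|f(x)-f(y)\|_p\leq2^{m-1}\rho(x,y).
\end{equation*}
Hence a multiple of $f$ satisfies \eqref{eq:bilip} with $D=m2^{m-1}n^{1-1/p}$. Finally,
$m2^{m-1}\leq4^{m-1}\leq4^{n/d}$.
\end{proof}

\section{Discussion and open problems}

\noindent{\bf 1.} Let $\theta\in(0,1)$. If $f$ satisfies \eqref{eq:bilip} with
$\rho^\theta$ in place of $\rho$, then $n^{1-\theta}f$ satisfies \eqref{eq:bilip} with
$Dn^{1-\theta}$ in place of $D$. So Theorem \ref{thm:main} also strengthens the estimate
for snowflakes in \cite[Section~6]{Esk23} to
\begin{equation*}
\cc_X\big(\{-1,1\}^n,\rho^\theta\big)\geq\frac{n^{\theta-1/p}\,e^{n/(8d)}}{36\,\T_p(X)}.
\end{equation*}

\medskip

\noindent{\bf 2.} The topological method has a consequence beyond \eqref{eq:esk}, noted
in \cite[Section~6]{Esk23}: for $d<n$, every $D$-Lipschitz map sends some
\emph{antipodal} pair to points at distance $O(\T_p(X)Dd^{1/p})$. Lemma \ref{lem:lower}
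uses all pairs at distance greater than $n/4$, so our argument does not recover this
additional statement.

The semigroup can nevertheless be removed from its proof, because Lemma \ref{lem:upper}
holds for every product probability measure on the cube, with the bound $2TDn^{1/p}$. To
see this, let $\E$ refer to such a measure, assume $\E f=0$, and replace $x(i)v_i$ in
\eqref{eq:identity} by the conditional mean $g_i(x(i))$ of $f$ given $x(i)$. These vectors
are independent and centered, and $\|g_i(1)-g_i(-1)\|\leq D$. If $x'$ is an independent
copy of $x$, then Jensen's inequality, symmetry and \eqref{eq:type} give
\begin{equation*}
\E\Big\|\sum_{i=1}^ng_i(x(i))\Big\|
\leq\E\Big\|\sum_{i=1}^n\big(g_i(x(i))-g_i(x'(i))\big)\Big\|\leq TDn^{1/p},
\end{equation*}
and the induction closes as before.

\medskip

\noindent{\bf 3.} The radius $n/8$ was chosen for convenience. For $\e\in(0,\frac14]$, a
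Hamming ball of radius $\e n$ has at most $2^{H(\e)n}$ points, where $H$ is the binary
entropy. With balls of radius $\e n/2$, the proof of Lemma \ref{lem:lower} therefore gives
$R\geq\frac{\e n}{9}2^{(1-H(\e))n/d}$. Together with the bound $m2^{m-1}n^{1-1/p}$ of
Section \ref{sec:example}, this shows that, uniformly in $p\in[1,2]$,
\begin{equation*}
\cc_{\ell_p^d}\big(\{-1,1\}^n\big)=n^{1-1/p}\,2^{(1+o(1))n/d}
\qquad\text{as } n/d\to\infty.
\end{equation*}
We leave open the problem of evaluating this distortion up to universal constant factors.

\end{document}
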